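\documentclass[11pt]{article}

\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\eps}{\varepsilon}
\def\les{\lesssim}

\begin{document}
\title{A Short Proof of the Radiative Transport Limit for Dirac Equations with Random Electromagnetic Field}
\author{Claude}
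\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gu and Bal on the Dirac equation in a weak, time-dependent random electromagnetic field: the cross modes of the Wigner transform vanish in the limit, and the electron and positron densities converge in probability to the solution of a system of transport equations. The proof rests on Duhamel's formula, applied over a logarithmic number of correlation times, and on Doob's inequality.

We use no perturbed test functions, no equation for second moments and no tightness argument. The proof also gives a rate of convergence, and requires the field to be mixing in time but not Markovian.
\end{abstract}

\section{Introduction}
A relativistic electron in an electromagnetic field is governed by the Dirac equation. When the field is weak, random, and varies on the scale of the wavelength, the phase space density of the electron is expected to solve a radiative transport equation at large times. This paper gives a short derivation of that equation for fields that decorrelate in time.

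Transport equations for general systems of waves were derived formally in \cite{RPK}. For the Schr\"odinger equation with a time-independent potential, the rigorous results \cite{Spohn,EY} use diagrammatic expansions. Time-dependent potentials have been treated by two lighter methods. The first combines martingales with perturbed test functions \cite{BPR1,BPR2,Fannjiang}. The second, due to Poupaud and Vasseur \cite{PV}, applies Duhamel's formula to potentials with a finite range of dependence in time. It gives the limit of the expectation, and Goudon and Vasseur \cite{GV} later obtained convergence in probability. These rigorous results all concern scalar equations.

The Dirac system was treated by Gu and Bal \cite{GB} with the first method; the journal version, with Pinaud, is \cite{BGP}. The proof in \cite{GB} builds two correctors by solving matrix Poisson equations, and so finds the limit of the mean of the Wigner transform $W_\eps$. It repeats the construction for the $16\times16$ matrix $W_\eps\otimes W_\eps$, and uses uniqueness for the system of second moments to show that limit points are deterministic. A separate argument gives tightness.

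We replace all of these steps by one estimate, Proposition \ref{prop:key}. It says that the random term in the Wigner equation is close to a deterministic collision term after integration in time, with the supremum over time inside the expectation. Gronwall's lemma then compares the random solution directly with the limit.

Several ingredients come from earlier work. Stepping back in time to decouple the solution from the field is the device of \cite{PV}, and is classical in stochastic averaging \cite{Khasminskii}. The factor $\eps^3$ in Lemma \ref{lem:linear} is the gain behind the second moment calculation of \cite{GB}, and is related to the vanishing quadratic variation in \cite{Fannjiang}. Galeati \cite{Galeati} used a similar gain for equations with white-in-time transport noise, and \cite{FGL} turned it into rates without compactness. Here it shows that, after one step back, the most singular term is small at each fixed time. Our treatment of the cross modes, and the algebraic reason why the limit system closes, follow \cite{GB}. All of these facts are proved below.

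Section \ref{sec:main} gives the setting and the theorem, including a remark on the sign of the frequency in the scattering kernel of \cite{GB}. Section \ref{sec:outline} states the key estimate, Section \ref{sec:proof} contains the proofs, and Section \ref{sec:conclusion} discusses the hypotheses.

\section{Main results}
\label{sec:main}
Let $\gamma^0,\dots,\gamma^3$ be the Dirac matrices and put $\Gamma_k=\gamma^0\gamma^k$. We only use that $\Gamma_0=I_4$ and that $\gamma^0,\Gamma_1,\Gamma_2,\Gamma_3$ are Hermitian, anticommute, and have square $I_4$. With charge $e$, mass $m_0>0$ and speed of light $c$, the Dirac equation in the weak coupling scaling is
\[
i\eps\partial_t\Psi^\eps=cQ(-i\eps\nabla_x)\Psi^\eps-e\sqrt\eps\sum_{k=0}^3A_k\Big(\frac t\eps,\frac x\eps\Big)\Gamma_k\Psi^\eps,
\qquad Q(\xi)=m_0c\gamma^0+\sum_{k=1}^3\xi_k\Gamma_k .
\]
Here $x\in\R^3$, $0<\eps<1$, and $A_k(t,x)=(2\pi)^{-3}\int e^{ip\cdot x}\tilde A_k(t,dp)$ are real fields. The total variations of the measures $\tilde A_k(t,\cdot)$ are bounded by a deterministic constant. The eigenvalues and eigenprojections of $Q(\xi)$ are
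\[
\lambda_\pm(\xi)=\pm\sqrt{m_0^2c^2+|\xi|^2},\qquad \Pi_\pm(\xi)=\frac12\Big(I_4+\frac{Q(\xi)}{\lambda_\pm(\xi)}\Big).
\]

\subsection{Wigner transform}
The Wigner transform
\[
W_\eps(t,x,\xi)=\int e^{i\xi\cdot y}\,\Psi^\eps\Big(t,x-\frac{\eps y}2\Big)\Psi^\eps\Big(t,x+\frac{\eps y}2\Big)^*\frac{dy}{(2\pi)^3}
\]
solves
\begin{equation}
\partial_tW_\eps=-\frac{ic}\eps[Q,W_\eps]-DW_\eps+\frac1{\sqrt\eps}K\Big(\frac t\eps\Big)W_\eps,
\label{eq:wigner}
\end{equation}
where
\begin{gather*}
DW=\frac c2\sum_{k=1}^3\big(\Gamma_k\,\partial_{x_k}W+\partial_{x_k}W\,\Gamma_k\big),\qquad
K(t)=\frac e{(2\pi)^3}\sum_{k=0}^3\int K_{k,p}\,\tilde A_k(t,dp),\\
K_{k,p}W(x,\xi)=ie^{ip\cdot x/\eps}\Big(\Gamma_kW\big(x,\xi-\tfrac p2\big)-W\big(x,\xi+\tfrac p2\big)\Gamma_k\Big).
\end{gather*}
This is the equation studied in \cite{GB}. We consider it for arbitrary data in $\HH=L^2(\R^6;\CC^{4\times4})$, with inner product $\langle F,W\rangle=\int\Tr(F^*W)\,dx\,d\xi$.

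Let $\hat W(\eta,\xi)=\int e^{-i\eta\cdot x}W(x,\xi)\,dx$, and write
\[
W[u,v]=\hat W(\eta,\xi),\qquad u=\xi+\frac{\eps\eta}2,\quad v=\xi-\frac{\eps\eta}2.
\]
In these variables, the unitary group $S(r)$ generated by $-ic[Q,\cdot]-\eps D$ and the operators $K_{k,p}$ are given by
\begin{equation}
\begin{aligned}
(S(r)W)[u,v]&=e^{-ircQ(u)}\,W[u,v]\,e^{ircQ(v)},\\
(K_{k,p}W)[u,v]&=i\big(\Gamma_kW[u-p,v]-W[u,v+p]\Gamma_k\big).
\end{aligned}
\label{eq:SK}
\end{equation}
We have $\|K_{k,p}\|\le2$ and $K_{k,p}^*=-K_{k,-p}$. Since the field is real, $K(t)$ is skew-adjoint, and it is uniformly bounded.

Let $w(t)=W_\eps(\eps t)$ be the solution in microscopic time. Equation \eqref{eq:wigner} says that $S(-t)w(t)$ solves the linear differential equation in $\HH$ with the bounded skew-adjoint coefficient $\sqrt\eps S(-t)K(t)S(t)$. Thus the solution exists for all times, is unique and continuous, has constant norm, and satisfies Duhamel's formula
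\begin{equation}
w(t)=S(\ell)w(t-\ell)+\sqrt\eps\int_0^\ell S(r)K(t-r)w(t-r)\,dr,\qquad 0\le\ell\le t.
\label{eq:duhamel}
\end{equation}
If $F$, $\partial_tF$, $\partial_{x_k}F$ and $[Q,F]$ belong to $\C([0,T];\HH)$, then $\langle F,W_\eps\rangle$ is absolutely continuous and
\begin{equation}
\frac d{dt}\langle F,W_\eps\rangle=\Big\langle\partial_tF+\frac{ic}\eps[Q,F]+DF,W_\eps\Big\rangle+\frac1{\sqrt\eps}\Big\langle F,K\Big(\frac t\eps\Big)W_\eps\Big\rangle .
\label{eq:weak}
\end{equation}

\subsection{The random field}
\label{sec:field}
The process $\tilde A$ is measurable and has mean zero, and the field is stationary in $(t,x)$. As in \cite{GB}, different components are uncorrelated. Let $\tilde R_{kk}(t,p)$ be the Fourier transform in $x$ of $\E\{A_k(t,x)A_k(0,0)\}$, and let $\hat R_{kk}(\omega,p)=\int e^{-i\omega t}\tilde R_{kk}(t,p)\,dt$. Then $\tilde R_{kk}(-t,-p)=\tilde R_{kk}(t,p)$, and for bounded continuous $g$,
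\begin{equation}
\E\iint g(p,q)\,\tilde A_k(t+s,dp)\tilde A_l(s,dq)=(2\pi)^3\delta_{kl}\int g(p,-p)\tilde R_{kk}(t,p)\,dp .
\label{eq:cov}
\end{equation}

We assume that the $\tilde R_{kk}$ are bounded functions. We also assume that $\tilde A$ is adapted to a complete filtration $(\F_t)$ and that, for some $C,\beta>0$ and all $r,s\ge0$,
\begin{equation}
|\E\{\Phi\,|\,\F_s\}-\E\Phi|\le Ce^{-\beta r}\|\Phi\|_\infty
\quad\text{whenever $\Phi$ is a bounded function of }(\tilde A(t))_{t\ge s+r}.
\label{eq:mix}
\end{equation}

These assumptions follow from those of \cite{GB}. There $\tilde R_{kk}$ is a Schwartz function, and $\tilde A$ is a stationary Markov process whose generator $\Q$ satisfies $\|e^{r\Q}g\|_\infty\le Ce^{-\beta r}\|g\|_\infty$ for all $g$ of mean zero. The Markov property gives $\E\{\Phi|\F_{s+r}\}-\E\Phi=g(\tilde A(s+r))$, where $g$ has mean zero and $\|g\|_\infty\le2\|\Phi\|_\infty$. The left side of \eqref{eq:mix} is then $|e^{r\Q}g(\tilde A(s))|$, so \eqref{eq:mix} holds.

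We record two consequences of \eqref{eq:mix}. First, take $s=0$, $l=k$ and $g=g(p)$ with $|g|\le1$ in \eqref{eq:cov}, and condition on $\F_0$. The supremum over $g$ gives, for $t\ge0$ and then by symmetry for all $t$,
\begin{equation}
\int|\tilde R_{kk}(t,p)|\,dp\le Ce^{-\beta|t|}.
\label{eq:decay}
\end{equation}
Second, let $\Phi(W)$ be a function of $(\tilde A(t))_{t\ge s+r}$ that depends continuously on a parameter $W$ in a ball of $\HH$, and put $\phi(W)=\E\Phi(W)$. If $V$ is an $\F_s$-measurable random element of that ball, then
\begin{equation}
|\E\{\Phi(V)\,|\,\F_s\}-\phi(V)|\le Ce^{-\beta r}\sup_W\|\Phi(W)\|_\infty .
\label{eq:freeze}
\end{equation}
For $V$ with countably many values this is \eqref{eq:mix}. The general case follows from the separability of $\HH$ and dominated convergence.

\subsection{Main theorem}
Let $x_1,x_2$ and $y_1,y_2$ be orthonormal bases, measurable in $\xi$, of the ranges of $\Pi_+$ and $\Pi_-$. The \emph{cross modes} are $c_{ij}^\eps=x_i^*W_\eps y_j$ and $d_{ij}^\eps=y_i^*W_\eps x_j$. The electron and positron densities, or \emph{propagating modes}, are
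\[
\alpha^\eps=(\alpha^\eps_+,\alpha^\eps_-)=\rho W_\eps,\qquad
\rho W=\big(\Tr(\Pi_+W),\Tr(\Pi_-W)\big)\in\EE:=L^2(\R^6;\CC^2).
\]
Let $H_M$ be the set of pairs in $\EE$ whose components have norm at most $M$, where $M$ bounds the norms of all the $\alpha^\eps_\pm(t)$. Given an orthonormal basis $(e_n)$ of $L^2(\R^6)$, the weak topology of $H_M$ is metrized by
\[
d_H(f,g)=\sum_{n\ge1}\sum_{\sigma=\pm}2^{-n}|\langle e_n,f_\sigma-g_\sigma\rangle|.
\]

To write the limit, put $n(\xi)=(m_0c,\xi)/\lambda_+(\xi)\in\R^4$, with coordinates numbered from $0$ to $3$. Let $\theta_0$ be the identity of $\R^4$, and for $k=1,2,3$ let $\theta_k$ change the sign of every coordinate except the $k$th. For $\sigma,\nu\in\{+,-\}$ define
\[
\omega_k^{\sigma\nu}(\xi,q)=\tfrac12\big(1+\sigma\nu\,n(\xi)\cdot\theta_kn(q)\big)=\omega_k^{\nu\sigma}(q,\xi)\in[0,1].
\]
The transport system is, for $\sigma=\pm$,
\begin{equation}
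\begin{aligned}
&\partial_t\alpha_\sigma+\frac{c\,\xi\cdot\nabla_x\alpha_\sigma}{\lambda_\sigma(\xi)}\\
&\quad=\frac{e^2}{(2\pi)^3}\sum_{\nu=\pm}\sum_{k=0}^3\int\omega_k^{\sigma\nu}(\xi,q)\,
\hat R_{kk}\big(c\lambda_\sigma(\xi)-c\lambda_\nu(q),q-\xi\big)\big(\alpha_\nu(q)-\alpha_\sigma(\xi)\big)\,dq .
\end{aligned}
\label{eq:rte}
\end{equation}

\begin{theorem}[Gu and Bal \cite{GB}]
\label{thm:main}
Let the field be as in Section \ref{sec:field}, let $T>0$, and let $W_\eps$ solve \eqref{eq:wigner}. Assume that $W_\eps(0)$ is uniformly bounded in $\HH$ and converges weakly to a deterministic $W_0$ as $\eps\to0$.

\emph{(i)} For every $f\in\C^1([0,T];\mathcal S(\R^6))$ there is a deterministic constant $C_{f,T}$ such that, almost surely,
\[
\sum_{i,j=1,2}\left(\Big|\int_0^T\!\!\int c_{ij}^\eps f\,dx\,d\xi\,dt\Big|+\Big|\int_0^T\!\!\int d_{ij}^\eps f\,dx\,d\xi\,dt\Big|\right)\le C_{f,T}\sqrt\eps .
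\]

\emph{(ii)} The system \eqref{eq:rte} has a unique weak solution $\alpha\in\C([0,T];\EE)$ with $\alpha(0)=\rho W_0$, and
\[
\lim_{\eps\to0}\E\sup_{t\le T}d_H(\alpha^\eps(t),\alpha(t))=0 .
\]
In particular, the law of $\alpha^\eps$ on $\C([0,T];H_M)$ converges weakly to $\delta_\alpha$.
\end{theorem}

\begin{remark}
The data $W_\eps(0)$ may be random if they are $\F_0$-measurable and the bound on their norms is deterministic. It then suffices that $\langle F,W_\eps(0)\rangle\to\langle F,W_0\rangle$ in probability for each $F\in\HH$. The proof below covers this case. A rate of convergence is given in \eqref{eq:rate}.
\end{remark}

\begin{remark}
The weights $\omega_k^{\sigma\nu}$ are the $\omega_k$ of \cite{GB} when $\sigma=\nu$, and the $\tilde\omega_k=1-\omega_k$ when $\sigma\ne\nu$. In these two cases the first argument of $\hat R_{kk}$ is printed in \cite{GB} as $c\lambda_+(q)-c\lambda_+(\xi)$ and $c\lambda_+(q)+c\lambda_+(\xi)$, which agree with ours up to sign. So \eqref{eq:rte} is exactly the system of \cite{GB} when $\hat R_{kk}$ is even in $\omega$, or equivalently in $p$, as it is for time-reversible fields. This symmetry is used tacitly in \cite{GB}: the energy identity given there for uniqueness treats $\hat R_{kk}(c\lambda_+(q)+c\lambda_+(\xi),q-\xi)$ as symmetric in $\xi$ and $q$. We do not assume it, and without it the signs must be read as in \eqref{eq:rte}.
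\end{remark}

\subsection{Comments on the limiting equation}
\label{sec:comments}
Write \eqref{eq:rte} as $\partial_t\alpha=\A\alpha$. By \eqref{eq:decay}, $\sup_\omega|\hat R_{kk}(\omega,p)|$ is integrable in $p$, so the collision operator is bounded on $\EE$ by Young's inequality. Hence $\A$ is a bounded perturbation of free transport, and it generates a strongly continuous group $e^{t\A}$.

Let $\HH_N\subset\HH$ and $\EE_N\subset\EE$ consist of the functions whose Fourier transform in $x$ is supported in $\{|\eta|\le N\}$. The orthogonal projection onto $\EE_N$ commutes with $\A$. Since the velocities are bounded by $c$, both $\A$ and $\A^*$ are \emph{bounded} operators on $\EE_N$. The projection of a weak solution therefore solves a linear ordinary differential equation in $\EE_N$. As $N$ is arbitrary, $e^{t\A}\alpha(0)$ is the only weak solution.

Although each eigenvalue of $Q$ is double, the two traces satisfy a closed system. The reason is the pair of identities
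\begin{equation}
\Pi_\sigma\Gamma_j\Pi_\sigma=\frac{\xi_j}{\lambda_\sigma}\Pi_\sigma\quad(j=1,2,3),\qquad
\Pi_\sigma(\xi)\Gamma_k\Pi_\nu(q)\Gamma_k\Pi_\sigma(\xi)=\omega_k^{\sigma\nu}(\xi,q)\Pi_\sigma(\xi).
\label{eq:clifford}
\end{equation}
To prove them, let $\Lambda(z)=z_0\gamma^0+\sum_{j=1}^3z_j\Gamma_j$ for $z\in\R^4$, so that $\Pi_\sigma=\frac12(I_4+\sigma\Lambda(n))$. Multiplying $\Lambda(n)\Lambda(z)+\Lambda(z)\Lambda(n)=2(n\cdot z)I_4$ on both sides by $\Pi_\sigma$ gives $\Pi_\sigma\Lambda(z)\Pi_\sigma=\sigma(n\cdot z)\Pi_\sigma$. This contains the first identity. It also gives the second, because $\Gamma_k\Lambda(z)\Gamma_k=\Lambda(\theta_kz)$.

\section{Outline of the proof}
\label{sec:outline}
We compare the random operator $\eps^{-1/2}K(t/\eps)$ with a deterministic one. Put
\[
U(u,v)=e^{-ircQ(u)}\Gamma_ke^{ircQ(v)},
\]
where the dependence on $k$ and $r$ is not displayed, and define
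\begin{equation}
\begin{aligned}
\Li W(\xi)=\frac{e^2}{(2\pi)^3}\sum_{k=0}^3\int_0^\infty\!\!\int\tilde R_{kk}(r,p)\Big\{&\Gamma_kW(\xi-p)U(\xi-p,\xi)-\Gamma_kU(\xi-p,\xi)W(\xi)\\
&+U(\xi,\xi+p)W(\xi+p)\Gamma_k-W(\xi)U(\xi,\xi+p)\Gamma_k\Big\}\,dp\,dr .
\end{aligned}
\label{eq:L}
\end{equation}
This operator acts only on $\xi$, does not depend on $\eps$, and is bounded on $\HH$ by \eqref{eq:decay}.

We write $a\les b$ or $a=O(b)$ if $|a|\le Cb$ with a deterministic $C$ depending only on $N$, $T$, the physical constants, and the bounds on the field and on $\|W_\eps(0)\|$. We fix the microscopic time lag
\[
\tau=3\beta^{-1}|\log\eps|,\qquad\text{so that}\quad e^{-\beta\tau}=\eps^3 .
\]
Wherever $\tau$ is used, $\eps$ is small enough that $1\le\tau\le T/(2\eps)$.

\begin{proposition}
\label{prop:key}
Let $F\in\HH_N$ with $\|F\|\le1$, and set $Z(t)=\langle F,(\eps^{-1/2}K(t)-\Li)w(t)\rangle$. Then
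\[
\E\sup_{t\le T/\eps}\Big|\eps\int_0^tZ(s)\,ds\Big|\les\sqrt\eps\,\tau^2 .
\]
\end{proposition}

To prove this we insert Duhamel's formula with $\ell=\tau$ into $Z$. This produces a term linear in the field and a quadratic term, which involves
\[
B(t)=\int_0^\tau K(t)S(r)K(t-r)S(-r)\,dr .
\]
In both terms the solution is taken at an earlier time, so \eqref{eq:freeze} lets us treat it as deterministic. The linear term is small because the field oscillates in space. The operator $B(t)$ has mean close to $\Li$, and its fluctuations cancel in time.

The theorem follows because $\Li-D$ acts on the propagating modes as $\A$ does, up to cross modes, and the cross modes are controlled by the equation itself.

\section{Proof of the main theorem}
\label{sec:proof}

\subsection{Cross modes}
\begin{lemma}
\label{lem:cross}
Suppose that $G$, $\partial_tG$ and $\partial_{x_k}G$ belong to $\C([0,T];\HH)$ and that $QG=-GQ$. Then, for every realization,
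\[
\sup_{t\le T}\Big|\int_0^t\langle G,W_\eps\rangle\,ds\Big|\les\sqrt\eps\,\sup_{t\le T}\big(\|G\|+\|\partial_tG\|+\|\nabla_xG\|\big).
\]
\end{lemma}
\begin{proof}
The function $F=(2ic)^{-1}Q^{-1}G$ satisfies $ic[Q,F]=G$, and $\|Q(\xi)^{-1}\|\le(m_0c)^{-1}$. Use this $F$ in \eqref{eq:weak}, multiply by $\eps$, and integrate in time.
\end{proof}

The choices $G=\bar fx_iy_j^*$ and $G=\bar fy_ix_j^*$ prove part (i) of Theorem \ref{thm:main}.

\subsection{The linear and quadratic terms}
In the next two lemmas $F\in\HH_N$ and $W\in\HH$ are deterministic, and $\|F\|\le1$.

\begin{lemma}
\label{lem:linear}
$\E|\langle F,K(t)W\rangle|^2\les\eps^3\|W\|^2$.
\end{lemma}
\begin{proof}
By \eqref{eq:cov} and the reality of the field,
\[
\E|\langle F,K(t)W\rangle|^2=\frac{e^2}{(2\pi)^3}\sum_k\int\tilde R_{kk}(0,p)\,|\langle F,K_{k,p}W\rangle|^2\,dp .
\]
The operator $K_{k,p}$ shifts the frequency $\eta$ by $p/\eps$. Since $F\in\HH_N$,
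\[
|\langle F,K_{k,p}W\rangle|^2\les\iint_{|\eta+p/\eps|\le N}|\hat W(\eta,\xi)|^2\,d\eta\,d\xi .
\]
For fixed $\eta$, the condition $|\eta+p/\eps|\le N$ confines $p$ to a ball of radius $\eps N$. As $\tilde R_{kk}$ is bounded, integrating first in $p$ gives the claim.
\end{proof}

\begin{lemma}
\label{lem:quadratic}
$|\E\langle F,(B(t)-\Li)W\rangle|\les\eps\|W\|$ for $t\ge\tau$.
\end{lemma}
\begin{proof}
By \eqref{eq:cov},
\[
\E\langle F,B(t)W\rangle=\frac{e^2}{(2\pi)^3}\sum_k\int_0^\tau\!\!\int\tilde R_{kk}(r,p)\,\langle F,K_{k,p}S(r)K_{k,-p}S(-r)W\rangle\,dp\,dr .
\]
From \eqref{eq:SK} we find
\[
\big(S(r)K_{k,-p}S(-r)W\big)[u,v]=i\big(U(u,u+p)W[u+p,v]-W[u,v-p]U(v-p,v)\big),
\]
and applying $K_{k,p}$ to this function gives
\begin{align*}
&\Gamma_kW[u-p,v-p]U(v-p,v)-\Gamma_kU(u-p,u)W[u,v]\\
&\qquad+U(u,u+p)W[u+p,v+p]\Gamma_k-W[u,v]U(v,v+p)\Gamma_k .
\end{align*}
Here $W[u\pm p,v\pm p]=\hat W(\eta,\xi\pm p)$. If we replace $u$ and $v$ by $\xi$ in the arguments of $U$, we therefore obtain the Fourier transform of the braces in \eqref{eq:L}.

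On the support of $\hat F$, both $u$ and $v$ are within $\eps N/2$ of $\xi$. Since $Q$ is Lipschitz and $\|e^{iX}-e^{iY}\|\le\|X-Y\|$ for Hermitian matrices, the replacement changes each $U$ by $O(\eps r)$. By the Cauchy--Schwarz inequality and \eqref{eq:decay}, the total error is $O(\eps\|W\|)$. Extending the $r$ integral to infinity adds $O(e^{-\beta\tau}\|W\|)$.
\end{proof}

\subsection{Averaging in time}
\begin{proof}[Proof of Proposition \ref{prop:key}]
Since $|Z|\les\eps^{-1/2}$, the interval $[0,2\tau]$ contributes $O(\sqrt\eps\,\tau)$. Let $t\ge2\tau$, and put $w_r=S(r)w(t-r)$ for $0\le r\le2\tau$. Then $w_r$ is $\F_{t-r}$-measurable, $\|w_r\|\les1$, and $\|w_r-w(t)\|\les\sqrt\eps\,\tau$ by \eqref{eq:duhamel}. Moreover, \eqref{eq:duhamel} with $\ell=\tau$ reads
\[
w(t)=w_\tau+\sqrt\eps\int_0^\tau S(r)K(t-r)S(-r)\,w_r\,dr .
\]
Insert this in the first term of $Z(t)$. Then replace $w_r$ in the integral, and $w(t)$ in the second term of $Z(t)$, by $w_{2\tau}$. We get
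\[
Z(t)=X(t)+Y(t)+O(\sqrt\eps\,\tau^2),
\]
where
\[
X(t)=\eps^{-1/2}\langle F,K(t)w_\tau\rangle,\qquad Y(t)=\langle F,(B(t)-\Li)w_{2\tau}\rangle .
\]

Apply \eqref{eq:freeze} with $\Phi(W)=|\langle F,K(t)W\rangle|^2$, $V=w_\tau$, $s=t-\tau$ and $r=\tau$. By Lemma \ref{lem:linear},
\[
\E|X(t)|^2\les\eps^{-1}(\eps^3+e^{-\beta\tau})\les\eps^2 .
\]
So $X$ contributes at most $\eps\int_{2\tau}^{T/\eps}\E|X(t)|\,dt\les\eps$.

The operator $B(t)$ has norm $O(\tau)$ and depends only on the field during $[t-\tau,t]$. Hence $Y(t)$ is $\F_t$-measurable and $|Y(t)|\les\tau$. Apply \eqref{eq:freeze} with $\Phi(W)=\langle F,(B(t)-\Li)W\rangle$, $V=w_{2\tau}$, $s=t-2\tau$ and $r=\tau$. By Lemma \ref{lem:quadratic},
\[
|\E\{Y(t)\,|\,\F_{t-2\tau}\}|\les\eps+\tau e^{-\beta\tau}\les\eps .
\]
Thus, for each $s\in[0,2\tau)$, the variables $Y(s+2j\tau)$, $j\ge1$, differ by $O(\eps)$ from martingale differences of size $O(\tau)$. Let $J=T/(2\eps\tau)$. Splitting the time integral into these progressions and using Doob's $L^2$ inequality, we obtain
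\begin{align*}
\E\sup_{2\tau\le t\le T/\eps}\Big|\eps\int_{2\tau}^tY(s)\,ds\Big|
&\le\eps\int_0^{2\tau}\E\max_{n\le J}\Big|\sum_{j=1}^nY(s+2j\tau)\Big|\,ds\\
&\les\eps\tau\big(\tau\sqrt J+\eps J\big)\les\sqrt\eps\,\tau^{3/2}.\qedhere
\end{align*}
\end{proof}

\subsection{Convergence of the propagating modes}
\begin{lemma}
\label{lem:closure}
If $W\in\HH_N$ commutes with $Q$, then $\rho(\Li-D)W=\A\rho W$.
\end{lemma}
\begin{proof}
Let $a=\rho W$. We have $\Pi_\sigma W=W\Pi_\sigma=\Pi_\sigma W\Pi_\sigma$, so the first identity in \eqref{eq:clifford} gives $\Tr(\Pi_\sigma DW)=c\,\xi\cdot\nabla_xa_\sigma/\lambda_\sigma$.

Put $q=\xi-p$ in the first line of \eqref{eq:L} and $q=\xi+p$ in the second. Expand $e^{\pm ircQ(q)}=\sum_\nu e^{\pm irc\lambda_\nu(q)}\Pi_\nu(q)$, and write $\Delta=c\lambda_\sigma(\xi)-c\lambda_\nu(q)$. The second identity in \eqref{eq:clifford} and the cyclicity of the trace give
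\begin{align*}
\Tr\Big(\Pi_\sigma(\xi)\Gamma_k\big\{W(q)U(q,\xi)-U(q,\xi)W(\xi)\big\}\Big)&=\sum_\nu e^{ir\Delta}\,\omega_k^{\sigma\nu}(\xi,q)\big(a_\nu(q)-a_\sigma(\xi)\big),\\
\Tr\Big(\Pi_\sigma(\xi)\big\{U(\xi,q)W(q)-W(\xi)U(\xi,q)\big\}\Gamma_k\Big)&=\sum_\nu e^{-ir\Delta}\,\omega_k^{\sigma\nu}(\xi,q)\big(a_\nu(q)-a_\sigma(\xi)\big).
\end{align*}
Finally, because $\tilde R_{kk}(r,p)=\tilde R_{kk}(-r,-p)$,
\[
\int_0^\infty\big(\tilde R_{kk}(r,\xi-q)e^{ir\Delta}+\tilde R_{kk}(r,q-\xi)e^{-ir\Delta}\big)\,dr=\hat R_{kk}(\Delta,q-\xi).
\]
So $\Tr(\Pi_\sigma\Li W)$ is the right side of \eqref{eq:rte} evaluated at $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Existence and uniqueness of $\alpha$ were shown in Section \ref{sec:comments}. Let $f\in\EE_N$ with $\|f\|\le1$, and put
\[
F=\rho^*f=f_+\Pi_++f_-\Pi_-,\qquad G=(\Li^*+D)F-\rho^*\A^*f .
\]
Both belong to $\HH_N$ and have norm $O(1)$. Since $D^*=-D$, Lemma \ref{lem:closure} says that $G$ is orthogonal to every $W\in\HH_N$ that commutes with $Q$. Taking $W=\Pi_\pm G\Pi_\pm$ shows that $\Pi_\pm G\Pi_\pm=0$, that is, $QG=-GQ$.

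Since $[Q,F]=0$, equation \eqref{eq:weak} gives
\[
\langle f,\alpha^\eps(t)-\alpha^\eps(0)\rangle-\int_0^t\langle\A^*f,\alpha^\eps\rangle\,ds
=\int_0^t\langle G,W_\eps\rangle\,ds+\eps\int_0^{t/\eps}Z(s)\,ds .
\]
The right side is controlled by Lemma \ref{lem:cross} and Proposition \ref{prop:key}. The function $e^{t\A}\alpha^\eps(0)$ satisfies the same identity with right side zero. Subtract the two identities, and consider the bounded nondecreasing function
\[
m(t)=\sup_{f\in\EE_N,\ \|f\|\le1}\E\sup_{s\le t}\big|\langle f,\alpha^\eps(s)-e^{s\A}\alpha^\eps(0)\rangle\big| .
\]
As $\A^*$ is a bounded operator on $\EE_N$, we get $m(t)\les\sqrt\eps\,\tau^2+\int_0^tm(s)\,ds$. By Gronwall's lemma,
\begin{equation}
\E\sup_{t\le T}\big|\langle f,\alpha^\eps(t)-e^{t\A}\alpha^\eps(0)\rangle\big|\les\sqrt\eps\,|\log\eps|^2\,\|f\|,\qquad f\in\EE_N .
\label{eq:rate}
\end{equation}

It remains to change the initial condition. We have
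\[
\langle f,e^{t\A}\alpha^\eps(0)-\alpha(t)\rangle=\langle e^{t\A^*}f,\alpha^\eps(0)-\alpha(0)\rangle .
\]
The family $\alpha^\eps(0)-\alpha(0)$ is bounded and tends weakly to zero, and the set $\{e^{t\A^*}f:0\le t\le T\}$ is compact. Approximating this set by a finite one, we see that the last expression tends to zero uniformly in $t$ (in mean, if the data are random). Therefore
\[
\E\sup_{t\le T}|\langle f,\alpha^\eps(t)-\alpha(t)\rangle|\to0
\]
for all $f\in\bigcup_N\EE_N$. This union is dense and $\alpha^\eps,\alpha$ are uniformly bounded in $\EE$, so the convergence holds for every $f\in\EE$. In particular $\alpha(t)\in H_M$. Dominated convergence in the series defining $d_H$ completes the proof.
\end{proof}

\section{Conclusion and further discussions}
\label{sec:conclusion}
We have derived the transport limit for the Dirac equation from a single averaging estimate. Convergence of the mean, self-averaging and uniformity in time all follow from Proposition \ref{prop:key}.

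The field entered only through the bound on its total variation, the boundedness of its power spectrum, and the mixing condition \eqref{eq:mix}. The Markov property, the boundedness of the generator, the compact support of the spectrum and the smoothness of $\tilde R_{kk}$ were not used. In particular, the theorem applies to the field that is resampled independently at the times of a unit rate Poisson process. Its correlation $e^{-|t|}\tilde R_{kk}(0,p)$ is not smooth at $t=0$.

As in \cite{GB}, the argument depends on the uniform $L^2$ bound for the Wigner transform. It also depends on decorrelation in time, and gives no information on time-independent fields.

\end{document}
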